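# A short proof that all SU(3) modular invariants are realised by subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem, announced by Ocneanu and completed by Evans and Pugh, that every SU(3) modular invariant comes from a braided subfactor. The hard case is the Moore–Seiberg invariant at level 9. Earlier constructions of it rest on explicit solutions of systems of polynomial equations, either Ocneanu's cell equations or Izumi's Cuntz algebra equations. We show by a dimension count that associativity of the required Q-system reduces to one equation, $\cos 2t=\text{const}$, in one real unknown.

## 1. Introduction

Let $\mathcal C=\mathcal C_k$ be the unitary modular category of $SU(3)$ at level $k\ge 1$, realised by endomorphisms of a type III factor $N$ [W]. A *modular invariant* is a non-negative integer matrix $Z$ that commutes with $S$ and $T$ and has $Z_{00}=1$. A *braided subfactor* is an inclusion of factors $\iota:N\to M$ whose dual canonical endomorphism $\bar\iota\iota$ lies in $\mathcal C$. It *realises* the modular invariant $Z_{\lambda\mu}=\langle\alpha^+_\lambda,\alpha^-_\mu\rangle$, where $\alpha^\pm$ is $\alpha$-induction and $\langle\,,\rangle=\dim\operatorname{Hom}$.

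**Theorem.** *At every level, every $SU(3)$ modular invariant is realised by a braided subfactor.*

### Previous work

Gannon [G] classified the invariants, and Ocneanu [Oc] announced the theorem. The conformal embedding and orbifold cases were treated by Xu [X] and Böckenhauer–Evans [BE1]. I know of two routes to the remaining cases.

1. Evans and Pugh solve Ocneanu's cell equations on the candidate graphs [EP1]. They then build Goodman–de la Harpe–Jones subfactors and identify the invariants by case-by-case sector calculations [EP2]. The one missing cell system was later found by computer [EMM].

2. Davydov, Nikshych and Ostrik [DNO] describe module categories by braided equivalences between categories of local modules; see [BKL] for the subfactor setting. Edie-Michell and Gannon [EMG] apply this to $SU(N)$. This route handles charge conjugation abstractly. For the Moore–Seiberg invariant it needs an exceptional braided autoequivalence. Edie-Michell [EM] obtains that from a quadratic category, which Izumi [I2] constructs by solving equations for Cuntz algebra endomorphisms.

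### What is new

The new part is the construction of the Moore–Seiberg subfactor in §§3–4. Lemma 2 gives a general criterion for $\mathbf 1\oplus X$ to be a Q-system in a braided category. We verify it, and identify the resulting invariant, from dimensions, twists and three classical tensor product decompositions. We use no cell system, $6j$-symbol, Cuntz algebra, exceptional autoequivalence or computer calculation.

For charge conjugation we use a known general principle, proved directly in §5 for all levels at once. As in [EP2], we take as given Gannon's list, the conformal inclusion subfactors and the product theorem for realised invariants. No result of [EP1], [EP2], [EM] or [I2] is used. Those papers also obtain fusion graphs and classification results, which are not part of the theorem and are not considered here.

## 2. Background

### The category and Gannon's list

The simple objects of $\mathcal C$ are the pairs $\lambda=(\lambda_1,\lambda_2)$ of non-negative integers with $\lambda_1+\lambda_2\le k$, and $\bar\lambda=(\lambda_2,\lambda_1)$. With $[n]=\sin\frac{n\pi}{k+3}\big/\sin\frac{\pi}{k+3}$, the dimensions and twists are

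$$d_\lambda=\frac{[\lambda_1+1][\lambda_2+1][\lambda_1+\lambda_2+2]}{[2]},\qquad
\omega_\lambda=\exp\Big(2\pi i\,\frac{\lambda_1^2+\lambda_1\lambda_2+\lambda_2^2+3\lambda_1+3\lambda_2}{3(k+3)}\Big).$$

We have $T=e^{-2\pi i k/(3k+9)}\operatorname{diag}(\omega_\lambda)$ and $(ST)^3=S^2=C$, where $C_{\lambda\mu}=\delta_{\bar\lambda,\mu}$. The product $\lambda\otimes\mu$ decomposes as for the group $SU(3)$ when $\lambda_1+\lambda_2+\mu_1+\mu_2\le k$.

The object $J=(k,0)$ is invertible of order 3, with $J\lambda=(k-\lambda_1-\lambda_2,\lambda_1)$ and $\omega_J=e^{2\pi i k/3}$. Its monodromy with $\lambda$ is trivial exactly when the triality $\tau(\lambda)=\lambda_1-\lambda_2 \bmod 3$ vanishes.

By [G], the modular invariants are the matrices $Z$ and $ZC$, where $Z$ is one of the following.

* The identity $I$.
* The orbifold invariant $Z_D$, given by
$$(Z_D)_{\lambda\mu}=\delta_{\mu,\,J^{k\tau(\lambda)}\lambda}\quad(3\nmid k),\qquad (Z_D)_{\lambda\mu}=\delta_{\tau(\lambda),0}\sum_{j=0}^2\delta_{\mu,\,J^j\lambda}\quad(3\mid k).$$
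* At $k=5,9,21$, the invariant $Z_E$ of the conformal embedding in $SU(6)_1$, $(E_6)_1$, $(E_7)_1$ respectively. At $k=9$ we have $Z_EC=Z_E$ and $(Z_E)_{(4,4),0}=1$.
* At $k=9$, the Moore–Seiberg invariant [MS]. In terms of the standard basis vectors $\mathbf e_\lambda$, it is
$$Z_{MS}=Z_D-ww^{t},\qquad w=\mathbf e_{(1,1)}+\mathbf e_{(7,1)}+\mathbf e_{(1,7)}-\mathbf e_{(3,3)}.\tag{1}$$

### General tools

The following standard facts hold for any unitary modular category. We write $c$ for the braiding.

**(F1) Q-systems** [L, LR, BE1, BEK1]. An *irreducible Q-system* is an associative unital algebra $(Q,m)$ with $\langle\mathbf 1,Q\rangle=1$ and $mm^*$ a positive scalar. Each one comes from an irreducible braided subfactor with $\bar\iota\iota=Q$, and the associated matrix $Z$ is a modular invariant. Since $\alpha^\pm_\lambda$ extends $\lambda$,

$$\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\mu)\subset\operatorname{Hom}(\iota\lambda,\iota\mu),\qquad\text{so}\qquad Z_{\lambda\mu}\le\langle Q,\mu\otimes\bar\lambda\rangle.\tag{2}$$

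We have $\alpha_\lambda^+=\alpha_\lambda^-$ if and only if $c_{Q,\lambda}c_{\lambda,Q}=1$. If $Q$ is commutative, then $\langle\alpha^+_\lambda,\alpha^+_\mu\rangle=\langle Q\otimes\lambda,\mu\rangle$.

**(F2) Module categories** [NY, Thm A.1], [Os, §5]. Every nonzero indecomposable unitary module category with finitely many simple objects is the category of modules over an irreducible Q-system. Under this correspondence, $\alpha_\lambda^+$ and $\alpha_\lambda^-$ become the functor $\lambda\triangleright-$ with its two module functor structures
$$c_{\lambda,\mu}\otimes1,\quad c_{\mu,\lambda}^{-1}\otimes 1\ :\ \lambda\triangleright\mu\triangleright m\to\mu\triangleright\lambda\triangleright m.$$
The opposite convention transposes $Z$. This is immaterial here, because all the invariants listed above are symmetric.

**(F3) Products** [EPi, Thm 3.6]. If $Z$ and $Z'$ are realised and $(ZZ')_{00}=1$, then $ZZ'$ is realised.

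**(F4) Local modules** [KO], [BEK2, Thm 4.2], [BE2, Thm 6.5]. The local modules over a commutative irreducible Q-system $A$ form a unitary modular category $\mathcal D$ with the same central charge mod 8. The forgetful map $r$ between the complexified Grothendieck groups satisfies
$$rS^{\mathcal D}=Sr,\qquad rT^{\mathcal D}=Tr.$$
The free module functor $\lambda\mapsto A\otimes\lambda$ is a unitary tensor functor to $A$-modules. An irreducible Q-system $B$ in $\mathcal D$ gives one in $\mathcal C$ with underlying object $r(B)$, by composing the two inclusions of factors.

**(F5) Indicators** [NS, Thm 7.5]. Let $\rho_n$ be the one-click rotation on $\operatorname{Hom}(\mathbf 1,X^{\otimes n})$. It is unitary and $\rho_n^n=1$. Put $\nu_n(X)=\operatorname{Tr}\rho_n$. If $X$ is a simple object of a unitary modular category $\mathcal D$, with fusion matrix $N_X$, then

$$\nu_n(X)=s_n^*N_Xs_n,\qquad\text{where}\quad (s_n)_a=\frac{\omega_a^n\,d_a}{\sqrt{\dim\mathcal D}}.\tag{3}$$

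We also use the following familiar observation.

**Lemma 1.** *If $Z$ and $Z'$ are modular invariants and $Z\ge Z'$ entrywise, then $Z=Z'$.*

*Proof.* We have $\sum_{\lambda,\mu} S_{0\lambda}Z_{\lambda\mu}S_{0\mu}=(SZS^*)_{00}=1$, and likewise for $Z'$. All $S_{0\lambda}$ are positive. ∎

## 3. A Q-system from a dimension count

**Lemma 2.** *Let $X$ be a simple object of a unitary braided fusion category, with dimension $d\ge3$ and twist $\omega\ne1$. Put $c=c_{X,X}$ and $V=\operatorname{Hom}(X,X\otimes X)$. Suppose that*

* (a) $\nu_2(X)=1$;
* (b) $\rho_3$ *is the identity;*
* (c) *the operator $v\mapsto cv$ on $V$ is not a scalar;*
* (d) $\dim\ker(\rho_4+1)\le2$.

*Then $\mathbf 1\oplus X$ carries an irreducible Q-system.*

Step 4 below, which passes from an "$I=H$" relation to a Q-system, is standard; compare [GMPPS, Prop. A.2]. Grossman and Snyder [GS, Thm 3.4] used a dimension count to obtain such a relation when $X\otimes X$ has three simple summands. Here $\operatorname{End}(X\otimes X)$ is larger, and the braiding supplies both a second test vector and a free parameter.

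*Proof.* By (a) there is $R:\mathbf 1\to X\otimes X$ with
$$R^*R=d,\qquad (R^*\otimes1)(1\otimes R)=1=(1\otimes R^*)(R\otimes1).$$
We use the standard ribbon identities
$$c^{-1}R=\omega R,\qquad (c^{\mp1}\otimes1)(1\otimes R)=(1\otimes c^{\pm1})(R\otimes1),\qquad c^2v=\omega^{-1}v\quad(v\in V).$$
Hypothesis (b) says that
$$(v\otimes1)R=(1\otimes v)R\qquad(v\in V).\tag{4}$$
Taking adjoints and bending the two outer legs gives
$$v^\dagger:=(v^*\otimes1)(1\otimes R)=(1\otimes v^*)(R\otimes1).\tag{5}$$
By the zigzag identities, $\dagger$ is an antilinear involution of $V$.

*Step 1: a circle of self-adjoint vertices.* We have $(cv)^\dagger=(v^*\otimes1)(1\otimes c)(R\otimes1)$. Naturality gives $c^{-1}(v^*\otimes1)=(1\otimes v^*)(c^{-1}\otimes1)(1\otimes c^{-1})$. Therefore
$$c^{-1}(cv)^\dagger=(1\otimes v^*)(c^{-1}R\otimes1)=\omega v^\dagger,$$
so $(cv)^\dagger=\omega cv^\dagger=c^{-1}v^\dagger$. As $c$ is unitary and $\dagger$ is antilinear, $\dagger$ preserves each eigenspace of $c$ in $V$.

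Fix $z$ with $z^2=\omega^{-1}$. It is not real, since $\omega\neq1$. By (c), both $z$ and $-z$ are eigenvalues. So there are orthogonal isometries $v_\pm\in V$ with $cv_\pm=\pm zv_\pm$ and $v_\pm^\dagger=v_\pm$. For real $t$, put
$$v=(\cos t)\,v_++(\sin t)\,v_-.$$
Then $v^\dagger=v$, $\ v^*v=1$ and $v^*cv=z\cos2t$. Also $R^*v=0$, since $X\not\cong\mathbf 1$.

*Step 2: the $(-1)$-eigenspace of the rotation.* Identify $\operatorname{Hom}(\mathbf 1,X^{\otimes4})$ with $\operatorname{End}(X\otimes X)$. The inner product becomes $\operatorname{tr}(x^*y)$, where $\operatorname{tr}$ is the categorical trace, and $\rho_4$ becomes the unitary
$$\mathcal F(x)=(R^*\otimes1\otimes1)(1\otimes x\otimes1)(1\otimes1\otimes R).$$
This map exchanges $1$ with $E:=RR^*$, and $c$ with $c^{-1}$. So $1-E$ and $c-c^{-1}$ lie in $\ker(\mathcal F+1)$.

These two elements are linearly independent: on $V$ the first acts as the identity, while the second has the distinct eigenvalues $\pm(z-\bar z)$. By (d), they span $\ker(\mathcal F+1)$.

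*Step 3: one equation.* Put $p=E+(d-1)vv^*$. By (5), its adjoint and $v^\dagger=v$,
$$\mathcal F(vv^*)=(v^*\otimes1)(1\otimes v).$$
Applying $\mathcal F$ again, and using (4) and its adjoint, we get
$$\begin{aligned}\mathcal F^2(vv^*)&=\big(R^*(1\otimes v^*)\otimes1\otimes1\big)\big(1\otimes1\otimes(v\otimes1)R\big)\\
&=\big(R^*(v^*\otimes1)\otimes1\otimes1\big)\big(1\otimes1\otimes(1\otimes v)R\big)=vv^*.\end{aligned}$$
Thus $\mathcal F^2(p)=p$. Hence $\mathcal F(p)=p$ if and only if $p$ is orthogonal to $\ker(\mathcal F+1)$. The two relevant inner products are
$$\operatorname{tr}\big(p(1-E)\big)=d-d^2+(d-1)d=0$$
and
$$\begin{aligned}\operatorname{tr}\big(p(c-c^{-1})\big)&=d(z^2-\bar z^2)+(d-1)\,d\,(z-\bar z)\cos2t\\&=d(z-\bar z)\big(z+\bar z+(d-1)\cos2t\big).\end{aligned}$$
Since $d\ge3$, we can choose $t$ with
$$\cos2t=-\frac{z+\bar z}{d-1}.$$
For this $t$ we have $p=\mathcal F(p)$, that is,
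$$E+(d-1)\,vv^*=1+(d-1)(v^*\otimes1)(1\otimes v).\tag{6}$$

*Step 4: the Q-system.* Define a multiplication $m$ on $\mathbf 1\oplus X$ as follows. The summand $\mathbf 1$ is the unit. On $X\otimes X$, the component of $m$ into $\mathbf 1$ is $R^*$ and the component into $X$ is $\sqrt{d-1}\,v^*$.

Associativity needs checking only on $X^{\otimes3}$. Its component into $\mathbf 1$ is the adjoint of (4). Its component into $X$ is
$$R^*\otimes1+(d-1)\,v^*(v^*\otimes1)=1\otimes R^*+(d-1)\,v^*(1\otimes v^*).$$
The bijection $g\mapsto(g\otimes1)(1\otimes1\otimes R)$ turns this equation into (6).

Finally, $mm^*$ equals $1+d$ on $\mathbf 1$ and $2+(d-1)$ on $X$. So it is the scalar $d+1$. ∎

## 4. The Moore–Seiberg invariant

**Proposition 3.** *At level 9, the object $Q=\mathbf 1\oplus J\oplus J^2\oplus(3,3)$ carries a Q-system that realises $Z_{MS}$.*

### 4.1 The orbifold category

At any level, let $\mathcal P$ be the subcategory generated by $J$. Pointed braided categories are classified by their quadratic forms [JS]. So $\mathcal P$ is the category of $\mathbb Z_3$-graded Hilbert spaces, with trivial associator and braiding $c_{J^a,J^b}=e^{2\pi i kab/3}$. When $3\mid k$, the group algebra $A=\mathbf 1\oplus J\oplus J^2$ is therefore a commutative Q-system.

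Now let $k=9$, and let $\mathcal D$ be the category of local $A$-modules. Its simple objects are the simple summands of the free modules $A\otimes\lambda$ with $\tau(\lambda)=0$. By Frobenius reciprocity, each free $J$-orbit gives one simple object. The free module on the fixed point $(3,3)$ has a three-dimensional endomorphism algebra, so it is a sum of three inequivalent simple objects.

Put $d=3+2\sqrt3$, so that $d^2=6d+3$. The formulas of §2 give the following table.

| object $a$ | constituents of $r(a)$ | $d_a$ | $\omega_a$ |
|---|---|---|---|
| $\mathbf 1$ | $(0,0),(9,0),(0,9)$ | $1$ | $1$ |
| $Y$ | $(1,1),(7,1),(1,7)$ | $d$ | $i$ |
| $X_1,X_2,X_3$ | $(3,3)$ | $d$ | $i$ |
| $P$ | $(3,0),(6,3),(0,6)$ | $d$ | $-1$ |
| $\bar P$ | $(0,3),(6,0),(3,6)$ | $d$ | $-1$ |
| $U$ | $(2,2),(5,2),(2,5)$ | $2d+2$ | $e^{4\pi i/3}$ |
| $L$ | $(4,4),(1,4),(4,1)$ | $2d+1$ | $1$ |

In particular,
$$\dim\mathcal D=14d^2+12d+6=3d_U^2.\tag{7}$$

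Write $y=(1,1)$, so that $Y=A\otimes y$. We need three classical decompositions, all valid at level 9:
$$y\otimes y=\mathbf 1\oplus2y\oplus(3,0)\oplus(0,3)\oplus(2,2),\tag{8}$$
$$y\otimes(2,2)=y\oplus(3,0)\oplus(0,3)\oplus2(2,2)\oplus(4,1)\oplus(1,4)\oplus(3,3),\tag{9}$$
$$(0,3)\otimes(0,3)=(0,6)\oplus(1,4)\oplus(2,2)\oplus(3,0).\tag{10}$$

We shall apply Lemma 2 to $X=X_1$.

### 4.2 Exchanging $X$ and $Y$ preserves the modular data

This numerical symmetry goes back to [MS]. It can be proved without computing $S^{\mathcal D}$.

By (1), $ww^t$ is a difference of modular invariants, so the line $\mathbb Cw$ is $S$-invariant. By (F4), the subspace
$$W=r^{-1}(\mathbb Cw)=\operatorname{span}\{Y-X_1,\ Y-X_2,\ Y-X_3\}$$
is $S^{\mathcal D}$-invariant. On $W$, the matrix $T^{\mathcal D}=-i\operatorname{diag}(\omega_a)$ is the identity. The relation $(S^{\mathcal D}T^{\mathcal D})^3=(S^{\mathcal D})^2$ then forces $S^{\mathcal D}$ to be the identity on $W$ too.

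The transposition of the basis vectors $X$ and $Y$ is the orthogonal reflection along $Y-X\in W$. It therefore commutes with the unitaries $S^{\mathcal D}$ and $T^{\mathcal D}$, and it fixes $\mathbf 1$. By the Verlinde formula it preserves the fusion rules, and by (3) it preserves the indicators. With (8), this gives
$$X\otimes X=\mathbf 1\oplus2X\oplus P\oplus\bar P\oplus U,\qquad \nu_n(X)=\nu_n(Y)\ \text{ for all }n.\tag{11}$$
Hence $\operatorname{Hom}(\mathbf 1,X^{\otimes n})$ has dimension $1,2,8$ for $n=2,3,4$, and the same holds for $Y$.

### 4.3 The hypotheses of Lemma 2

We have $d\ge3$ and $\omega_X=i\ne1$.

**(a) and (b).** Let $f=(1,0)$, of dimension $\delta=\sqrt{d+1}$. Then $f\otimes\bar f=\mathbf 1\oplus y$, and $y$ is the image of the two-strand Jones–Wenzl projection.

For $n=2,3$, consider the vector in $\operatorname{Hom}(\mathbf 1,(f\otimes\bar f)^{\otimes n})$ that joins each $\bar f$ by an arc to the cyclically next $f$. Project each factor $f\otimes \bar f$ onto $y$. The result is a rotation-invariant vector in $\operatorname{Hom}(\mathbf 1,y^{\otimes n})$, the usual Temperley–Lieb cup or trivalent vertex. Its squared norm is $d$ for $n=2$, and $\delta^3-3\delta+2/\delta=d(d-1)/\delta$ for $n=3$, so it is nonzero.

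Applying the free module functor, we see that $\rho_2$ and $\rho_3$ for $Y$ both have the eigenvalue 1. Thus $\nu_2(Y)=1$. The other eigenvalue of $\rho_3$ is a cube root of unity. It is real, because $N_Y$ is symmetric and so $\nu_3(Y)$ is real by (3). Thus $\nu_3(Y)=2$.

By (11), $\nu_2(X)=1$ and $\nu_3(X)=2$. A unitary of trace 2 on a two-dimensional space is the identity, so (b) holds.

**(c).** Let $c=c_{X,X}$, so that $\operatorname{tr}(c)=\omega_Xd=id$. Decomposing $X\otimes X$ gives
$$-d=\operatorname{tr}(ic)=\sum_a d_a\operatorname{Tr}\big(ic\,|\operatorname{Hom}(a,X\otimes X)\big).$$
On $\operatorname{Hom}(a,X\otimes X)$ we have $(ic)^2=\omega_a$. For $a=\mathbf 1,P,\bar P,U$, the square roots of $\omega_a$ are twelfth roots of unity. So these four terms lie in $\mathbb Q(i,\sqrt3)$, as does $d$.

If $c$ were scalar on $\operatorname{Hom}(X,X\otimes X)$, the remaining term would be $\pm2d\,e^{\pi i/4}$. This is impossible, since $\sqrt2\notin\mathbb Q(i,\sqrt3)$.

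**(d).** We evaluate $\nu_4(Y)$ by (3). The vector $s_0$ is a unit vector with $N_Ys_0=ds_0$, and its $U$-coordinate is $1/\sqrt3$ by (7). We have $\omega_a^4=1$ for $a\ne U$, while $\zeta=\omega_U^4$ is a primitive cube root of unity. So $s_4=s_0+\frac{\zeta-1}{\sqrt3}\,\mathbf e_U$, and
$$\nu_4(Y)=d+\frac{2\operatorname{Re}(\zeta-1)}3\,d+\frac{|\zeta-1|^2}3\,\langle Y\otimes U,U\rangle=\langle Y\otimes U,U\rangle=2.$$
The last equality is (9). By (11), the rotation $\rho_4$ for $X$ has trace 2, and so does $\rho_4^3=\rho_4^*$.

Next write $X\otimes X=\bigoplus_j a_j$ with each $a_j$ simple. The half-turn $\rho_4^2$ maps the summand $\operatorname{Hom}(\mathbf 1,a_j\otimes a_l)$ to $\operatorname{Hom}(\mathbf 1,a_l\otimes a_j)$. So $|\operatorname{Tr}\rho_4^2|$ is at most the number of self-dual $a_j$, which is 4 by (11). Therefore
$$\dim\ker(\rho_4+1)=\tfrac14\operatorname{Tr}\big(1-\rho_4+\rho_4^2-\rho_4^3\big)\le\tfrac14(8-2+4-2)=2.$$

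Lemma 2 now gives an irreducible Q-system on $\mathbf 1\oplus X$ in $\mathcal D$. By (F4), we obtain one on $Q=A\oplus(3,3)$ in $\mathcal C$.

### 4.4 Identifying the invariant

Let $Z$ be the invariant realised by $Q$. At level 9 the candidates are
$$I,\quad C,\quad Z_D,\quad Z_DC,\quad Z_E,\quad Z_{MS},\quad Z_{MS}C.$$
Three entries of $Z$ decide between them.

* By (2), $Z_{(4,4),0}\le\langle Q,(4,4)\rangle=0$. This excludes $Z_E$.
* By (2) and (10), $Z_{(3,0),(0,3)}=0$. This excludes $Z_{MS}C$, where that entry is 1.
* We claim that $Z_{yy}=0$. By (8), $\langle Q,y\otimes y\rangle=1$, so $\operatorname{Hom}(\iota y,\iota y)=\mathbb C1$. If $Z_{yy}\ne0$, then (2) forces $\alpha_y^+=\alpha_y^-$, so $y$ has trivial monodromy with $Q$. But on the summand $(4,4)$ of $y\otimes(3,3)$, the monodromy is $\omega_{(4,4)}/(\omega_y\omega_{(3,3)})=-1$. This proves the claim, and excludes $I$, $C$, $Z_D$ and $Z_DC$, where that entry is 1.

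Hence $Z=Z_{MS}$, which proves Proposition 3. ∎

## 5. Invariants of autoequivalences

The next proposition is known; see [ENO] and [BKL, §5.2]. We give a direct proof using the twisted centre and the Longo–Rehren half-braiding of [I1].

**Proposition 4.** *Let $\varphi$ be a unitary braided autoequivalence of $\mathcal C$. Then the modular invariant $(Z_\varphi)_{\lambda\mu}=\delta_{\varphi(\lambda),\mu}$ is realised.*

*Proof.* Write $\lambda'=\varphi(\lambda)$, and write tensor products of objects by juxtaposition. We suppress associators and the tensor structure of $\varphi$, so that $\varphi(c_{\lambda,\mu})=c_{\lambda',\mu'}$.

*A module category.* Let $\mathcal M$ be the category of pairs $(m,e)$, where $m\in\mathcal C$ and $e_\lambda:\lambda m\to m\lambda'$ is a natural family of unitaries with
$$e_{\lambda\nu}=(e_\lambda\otimes1)(1\otimes e_\nu).$$
Its morphisms are the morphisms of $\mathcal C$ that intertwine these families. It is a C\*-category with direct sums, subobjects and finite-dimensional morphism spaces, so it is semisimple. By the hexagon identities, it is a unitary $\mathcal C$-module category under
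$$\mu\triangleright(m,e)=(\mu m,e^\mu),\qquad e^\mu_\lambda=(1_\mu\otimes e_\lambda)(c_{\lambda,\mu}\otimes1_m).$$

*It is nonzero.* Take $m=\bigoplus_a a\,\bar a'$, summed over the simple objects. Then
$$\lambda m=\bigoplus_{a,b}\operatorname{Hom}(b,\lambda a)\otimes b\,\bar a',\qquad m\lambda'=\bigoplus_{a,b}\operatorname{Hom}(\bar a,\bar b\lambda)\otimes b\,\bar a'.$$
Bending the legs $a$ and $b$ gives a linear bijection $t\mapsto\tilde t$ between these multiplicity spaces, natural in $\lambda$. Since $\operatorname{tr}(t^*t)=\operatorname{tr}(\tilde t^*\tilde t)$, the maps $t\mapsto(d_a/d_b)^{1/2}\,\tilde t$ define a unitary $e_\lambda$.

For $t:b\to\nu a$ and $s:h\to\lambda b$, the bend of $(1\otimes t)s$ is $(\tilde s\otimes1)\tilde t$, by the zigzag identity. The scalar factors multiply correctly as well. So $e_{\lambda\nu}=(e_\lambda\otimes1)(1\otimes e_\nu)$, and $(m,e)\in\mathcal M$.

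Let $\mathcal M_0$ be the module subcategory generated by one simple object of $\mathcal M$. It is indecomposable and has finitely many simple objects. By (F2), it realises some modular invariant $Z$.

*Its invariant.* For $(m,e)\in\mathcal M_0$, define the unitary
$$u_m=c_{m,\lambda'}\,e_\lambda:\lambda m\to\lambda'm,$$
which is natural in $(m,e)$. It is a morphism $\lambda\triangleright(m,e)\to\lambda'\triangleright(m,e)$. Indeed, by naturality of $e$ and then of $c$,
$$\begin{aligned}(u_m\otimes1)\,e^\lambda_\nu&=(c_{m,\lambda'}\otimes1)\,e_{\lambda\nu}\,(c_{\nu,\lambda}\otimes1)
=(c_{m,\lambda'}\otimes1)(1\otimes c_{\nu',\lambda'})\,e_{\nu\lambda}\\
&=c_{m\nu',\lambda'}\,(e_\nu\otimes1)(1\otimes e_\lambda)
=(1\otimes e_\nu)\,c_{\nu m,\lambda'}\,(1\otimes e_\lambda)
=e^{\lambda'}_\nu\,(1\otimes u_m).\end{aligned}$$
The definitions also give
$$(c_{\mu,\lambda'}^{-1}\otimes1)\,u_{\mu\triangleright m}=(1_\mu\otimes u_m)(c_{\lambda,\mu}\otimes1).$$
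By (F2), this says that $u$ is an isomorphism $\alpha^+_\lambda\cong\alpha^-_{\lambda'}$. Hence $Z\ge Z_\varphi$, and Lemma 1 gives $Z=Z_\varphi$. ∎

## 6. Proof of the Theorem

**Charge conjugation.** Complex conjugation on $SU(3)$ induces an automorphism of the loop group. It commutes with rotations and preserves the level, the vacuum representation and the supports of loops. It therefore gives an automorphism $\sigma$ of the loop group net.

The functor given by $\lambda\mapsto\sigma\lambda\sigma^{-1}$ on objects and $t\mapsto\sigma(t)$ on morphisms is a unitary tensor autoequivalence of $\mathcal C$. It is braided because $\sigma$ preserves each local algebra, and so carries charge transporters to charge transporters. It replaces each lowest energy representation of $SU(3)$ by its conjugate, so it sends $\lambda$ to $\bar\lambda$.

By Proposition 4, $C$ is realised. Since $(ZC)_{00}=Z_{00}$, (F3) shows that $ZC$ is realised whenever $Z$ is. It remains to treat $I$, $Z_D$, $Z_E$ and $Z_{MS}$.

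**The identity** is realised by $M=N$.

**$Z_D$ for $3\mid k$.** Take the commutative Q-system $A$ of §4.1. If $\tau(\lambda)=\tau(\mu)=0$, then (F1) gives $\alpha_\mu^-=\alpha_\mu^+$, and hence
$$Z_{\lambda\mu}=\langle A\otimes\lambda,\mu\rangle=(Z_D)_{\lambda\mu}.$$
All other entries of $Z_D$ vanish. So $Z\ge Z_D$, and $Z=Z_D$ by Lemma 1.

**$Z_D$ for $3\nmid k$.** Here $\mathcal P$ is modular. By Müger's factorisation theorem [M], $\mathcal C\simeq\mathcal P\boxtimes\mathcal C^0$, where the centraliser $\mathcal C^0$ of $\mathcal P$ is the triality zero subcategory. Inversion on $\mathbb Z_3$ preserves the braiding $e^{2\pi ikab/3}$ of $\mathcal P$. It therefore gives a unitary braided autoequivalence of $\mathcal C$ that sends $\lambda=J^j\lambda_0$, with $\lambda_0\in\mathcal C^0$, to $J^{-j}\lambda_0=J^j\lambda$. Since $k\tau(\lambda)\equiv k^2j\equiv j \pmod 3$, its permutation matrix is $Z_D$. Proposition 4 applies.

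**The three invariants $Z_E$** are realised by the subfactors of the corresponding conformal inclusions [X, BE1, BEK2].

**The invariant $Z_{MS}$** is realised by Proposition 3.

This exhausts Gannon's list. ∎
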